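\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Et{\mathbb E^3}
\def\Scrw{\mathsf S}\def\Zcrw{\mathsf Z}
\def\tube{\mathcal T}\def\Par{\mathcal P}\def\Bx{\mathcal B}
\def\wE{\mathrm E}\def\wN{\mathrm N}\def\wW{\mathrm W}\def\wS{\mathrm S}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\ddefine#1{{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}

\begin{document}

\centerline{\LARGE\sf Relaxing Cubic Polyhedra}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A polyhedron \emph{relaxes} if it can be deformed, without losing any symmetry, to a smooth embedded minimal surface. Experiments of Goodman-Strauss and Sullivan suggested that many cubic polyhedra relax and that some do not. We prove both statements. For their uncountable families $P_\sigma$ and $P_\tau$, which contain every semi-regular cubic polyhedron, we decide exactly which members relax when the height of the layers may be adjusted: all of the $P_\tau$ do, but only two of the $P_\sigma$. One of their five new uniform polyhedra is among the failures. We also show that exponentially many periodic $P_\tau$ relax at every height, and so in the cubic lattice itself. For this we solve period problems of arbitrarily large dimension, far from any degenerate limit.
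\end{abstract}

\section{Introduction}

We say that a surface $P$ in $\Et$ \ddefine{relaxes} if some isotopy of $\Et$, commuting with every symmetry of $P$, carries $P$ to a smooth, properly embedded minimal surface. We write $P^\lambda$ for the image of $P$ under $(x,y,z)\mapsto(x,y,\lambda z)$, and say that $P$ \ddefine{relaxes at height $\lambda$} if $P^\lambda$ relaxes.

A \ddefine{cubic polyhedron} is an embedded surface, made of squares of the cubic lattice, which uses every edge of the lattice. Goodman-Strauss and Sullivan \cite{GS} classified these surfaces. Their motive was that cubic polyhedra are discrete minimal surfaces, and that under a numerical Willmore flow many of them, though not all, seemed to converge to smooth ones. We ask when there is a minimal surface to converge to.

The difficulty comes from the symmetries. Suppose the only symmetries of a triply periodic cubic polyhedron are translations preserving its sides. Then its quotient is a Heegaard surface in a flat torus, since each side retracts to a graph. Such a surface is determined up to isotopy by its genus \cite{BO}, and every genus is realized by a minimal one \cite{Meeks,Traizet}. We therefore turn to the most symmetric cubic polyhedra.

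\subsection{Polyhedra generated by a row}\label{rows}

The \ddefine{tube} is $\tube=[-\frac12,\frac12]^2\times\R$. Its \ddefine{walls} $\wE,\wN,\wW,\wS$ lie in the planes $x=\frac12$, $y=\frac12$, $x=-\frac12$, $y=-\frac12$, and they meet in four vertical \ddefine{posts}. A \ddefine{row polyhedron} is a cubic polyhedron invariant under reflection in the walls. It meets $\tube$ in an infinite strip, whose two boundary curves wander over the walls.

Each vertex of a cubic polyhedron is a monkey-saddle, or a screw with an axis and a handedness $\Scrw$ or $\Zcrw$ \cite{GS}. The neighbors of a screw along its axis are screws with the same axis, so there are two kinds of row polyhedra.

In $P_\sigma$, all vertices are screws with vertical axis, and $\sigma:\Z\to\{\Scrw,\Zcrw\}$ lists their handedness along the $z$-axis. The strip contains the $z$-axis and is invariant under the half-turn about it. Each boundary curve passes one post at each integer height $k$, clockwise or counterclockwise according to $\sigma(k)$. If $\sigma(k)=\sigma(k+1)$, which is called a \ddefine{twist}, the curve crosses a wall from one post to the next. Otherwise it returns to the post it came from. We write $\sigma_0$ for a constant sequence, $\sigma_1$ for an alternating one, and $\sigma_2=\cdots\Scrw\Scrw\Zcrw\Zcrw\cdots$.

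In $P_\tau$, where $\tau:\Z\to\{0,x,y\}$, the \ddefine{layer} at height $k$ is a \ddefine{sheet} of monkey-saddles if $\tau(k)=0$. Otherwise it is an untwisted \ddefine{slab} of screws with axis $\tau(k)$. The plane $z=k+\frac12$ meets the strip in an arc which cuts off one post $c_k$. The posts $c_{k-1}$ and $c_k$ are opposite if $\tau(k)=0$, differ only in $x$ if $\tau(k)=y$, and differ only in $y$ if $\tau(k)=x$. Within layer $k$ the boundary passes the remaining two posts. In a sheet each boundary curve passes one of them, while in a slab one curve passes both.

\subsection{Results and earlier work}

Our Main Theorem~\ref{main} will say that $P_\sigma$ relaxes at no height at all unless $\sigma$ is $\sigma_0$ or $\sigma_1$, while every $P_\tau$ relaxes at all small heights. It will also say that a periodic $P_\tau$ in the letters $0$ and $y$ relaxes at \emph{every} height, as soon as $\tau$ contains the block $00y00$.

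The surfaces of small height are not new. They are stacks of planes joined by small catenoidal necks, constructed by Traizet \cite{Traizet} for periodic stackings and by Chen and Traizet \cite{CT} in general. We give a short proof of their existence because we need their symmetries and a degree count. As Chen and Traizet point out, their method works only near the degenerate limit.

Our Weierstrass data are of the type used by Fujimori and Weber \cite{FW} for minimal strips in prisms. They solve one-dimensional period problems, show that one four-corner pattern is unsolvable, and note the lack of an elementary method in high dimensions. The new results here are the obstruction of Section~\ref{twisted}, which assumes no vertical period or curvature bound, and the global existence theorem of Section~\ref{tall}. We also use two classical tools: Scherk's surface as a barrier (compare \cite{JS}), and continuation by degree \cite{LS}.

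\subsection{Two classical examples}

\begin{prop}\label{classical}
The polyhedra $P_{\sigma_0}$ and $P_{\sigma_1}$ relax at every height.
\end{prop}

\begin{proof}
The vertical lattice lines and the diagonals of the horizontal faces cut $P^\lambda_\sigma$ into congruent pieces, each made of one vertical face and two triangles. Up to congruence, a piece is bounded by the hexagon
\[
(0,0,0),\ (\tfrac12,\pm\tfrac12,0),\ (1,0,0),\ (1,0,\lambda),\ (\tfrac12,\tfrac12,\lambda),\ (0,0,\lambda).
\]
This hexagon bounds a unique minimal graph over $[0,1]\times[0,\lambda]$ in the $xz$-plane. The interior of the graph lies inside the prism $|y|\le\min(x,1-x)$, $0\le z\le\lambda$, and different prisms have disjoint interiors. Tilt each piece slightly to make it a graph, and move it linearly to the minimal one. The half-turns about the cutting lines are symmetries, so the result is smooth by Schwarz reflection.
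\end{proof}

These are the tetragonal D and CLP surfaces of Schwarz.

\section{Twisted columns}\label{twisted}

In this section, $M$ is a properly embedded minimal surface. We assume that it is the image of $P_\sigma$ under a homeomorphism commuting with the reflections in the walls and with the half-turn about the $z$-axis. Then $\Sigma=M\cap\tube$ is a strip containing that axis. It meets the walls orthogonally, and its boundary curves pass the same sequences of posts as those of $P_\sigma$.

\begin{lem}\label{conformal}
For some $c<\infty$, the strip $\Sigma$ has a conformal parametrization by $\{t+is:|s|\le c\}$ in which $z=t$ and the axis is $s=0$.
\end{lem}

\begin{proof}
The double of $\Sigma$ is an annulus. On it $z$ is a proper harmonic function, tending to $\pm\infty$ at the two ends. By the maximum principle each regular level is a single essential circle, so $z$ has no critical points. Thus $z$ and its conjugate identify the double with a flat cylinder, and $\Sigma$ with half of it. The half-turn is anticonformal, preserves $z$ and exchanges the boundary curves, so it is $s\mapsto-s$.
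\end{proof}

We work on the half $0\le s\le c$. Here $x$ and $y$ are harmonic, vanish on $s=0$, and are bounded by $\frac12$ in absolute value. Therefore
\begin{equation}\label{linear}
|x|,\ |y|\ \le\ \frac{s}{2c}.
\end{equation}
The next lemma shows that one change of handedness, anywhere, stops the surface from turning about its axis.

\begin{lem}\label{collar}
Suppose $\sigma$ is not constant. After reflecting $M$ in coordinate planes if necessary, there are $\kappa,\delta>0$ such that $x,y\ge\kappa s$ for $0\le s\le\delta$.
\end{lem}

\begin{proof}
Some arc of the boundary $s=c$ lies on one wall, say $\wE$, and has both ends on the same post. At some point of this arc $y_t=0$. There the $t$-derivative of the parametrization is $(0,0,1)$, so conformality and orthogonality give $x_s=1$. The harmonic function $s/2c-x$ is nonnegative, vanishes on the arc, and is not identically zero. By Hopf's lemma, $1/2c<x_s=1$.

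Along the axis $x_s^2+y_s^2=1$, while \eqref{linear} gives $|x_s|,|y_s|\le1/2c<1$. So both derivatives stay away from zero, and we may take them positive. Since $x$ and $y$ are bounded and harmonic on $|s|<c$, their second derivatives are bounded near the axis. The lemma follows.
\end{proof}

\begin{thm}\label{obstruction}
If such a surface $M$ exists, then $\sigma$ is constant or alternating.
\end{thm}

\begin{proof}
Suppose $\sigma$ is neither. As $M$ is embedded, $(x,y)\ne0$ for $s>0$. So the polar angle $\varphi$ of $(x,y)$ has a continuous real branch on $0<s\le c$. We choose the branch with $0<\varphi<\pi/2$ on the collar $0<s\le\delta$ of Lemma~\ref{collar}. Because $\sigma$ has a twist, the boundary visits two different posts. Exchanging $x$ and $y$ if necessary, we find a boundary point $p$ with $\varphi(p)<0$.

We claim that the component $V$ of $\{\varphi<0\}$ containing $p$ is bounded. Let $Y$ be the component of $\{y>0\}$ containing the collar; on it $0<\varphi<\pi$. Suppose $Y$ did not meet the line $s=c$ for $t>t_0$. Then $y|_Y$, extended by zero, would be bounded and subharmonic for $t>t_0$, and would vanish on both long sides. It would tend to zero as $t\to\infty$, contradicting Lemma~\ref{collar}. The same holds as $t\to-\infty$. So $Y$ contains an arc with ends on $s=c$, one on each side of $p$, and this arc encloses $V$.

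Let $\varphi_0$ be the minimum of $\varphi$ on $\overline V$, and choose the integer $m\ge0$ with
\[
-(m+1)\pi/2\le\varphi_0<-m\pi/2 .
\]
Let $V'\subset V$ be a component of $\{\varphi<-m\pi/2\}$. After rotating space through $m\pi/2$, we have $x\ge0>y$ on $V'$, and $y=0<x$ on its frontier. In fact $x>0$ on $V'$. For a zero would be an interior minimum of $x$ on $M$, if necessary after reflection in the wall $\wS$.

Now consider the function
\[
\Psi=z-\frac1\pi\log\frac{\sin(-\pi y)}{\sin\pi x},\qquad 0<x<1,\quad -1<y<0 .
\]
Its level sets are Scherk's minimal graphs. It tends to $+\infty$ at the frontier of $V'$, so it has a minimum in $V'$. The only walls that $V'$ can touch are $\wE$ and $\wS$, and $\Psi$ is invariant under reflection in both. So each minimum point is a local minimum of $\Psi$ on $M$. By the maximum principle, $M$ agrees with a Scherk graph near such a point. Hence $\Psi$ is constant on $V'$, a contradiction.
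\end{proof}

\section{Minimal strips with given layers}\label{strips}

We now fix $\tau$, and let $H$ be the group of symmetries of $P_\tau$ which preserve $\tube$. We build minimal surfaces on the domain $\{w=t+is:0\le s\le\pi\}$. They will fit a tube of some width $a$, and are scaled by $1/a$ at the end.

\subsection{Weierstrass data}

The lines $s=0$ and $s=\pi$ stand for the two boundary curves of $P_\tau\cap\tube$. For each layer $k$ we mark two \ddefine{corners} $w_k',w_k''$ on these lines, one for each post passed, with real parts $t_k'\le t_k''$. The corners cut the lines into \ddefine{sides}, each labelled by a wall.

The parameters are numbers $U_k>0$ and $D_k$, and they place the corners by
\[
t_k''-t_k'=|D_k|,\qquad t_{k+1}'-t_k''=2(U_k+U_{k+1}).
\]
We call $(t_k',t_k'')$ the \ddefine{gap} of layer $k$, and $(t_k'',t_{k+1}')$ a \ddefine{neck}. Over a gap the two curves lie on opposite walls. For a slab we require $D_k>0$. For a sheet $D_k$ is any real number, and its sign says which curve passes its post first: $D_k>0$ means that the walls over the gap are $\wN$ and $\wS$.

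Let $\theta_0(t)$ be the angle of the inward normal of the wall at $(t,0)$, and $\theta_\pi(t)$ that of the outward normal at $(t,\pi)$. We lift these to real step functions which jump by $\pm\pi/2$ and agree over the gaps. There are then alternating signs $\eps_k$ such that a corner of layer $k$ changes $\theta_0$ by $\eps_k\pi/2$, or changes $\theta_\pi$ by $-\eps_k\pi/2$.

Let $\bar u(t)$ be continuous, equal to $\eps_kU_k$ on the $k$th gap, and linear on the necks. Then $\pi\bar u'=\theta_\pi-\theta_0$. Define
\begin{equation}\label{data}
f=u+i\theta=\bar u(t)+i\theta_0(t)+is\,\bar u'(t)-\frac12\sum_\omega\eps_\omega\log\bigl(1-e^{\pm(w-\omega)}\bigr).
\end{equation}
The sum is over all corners $\omega$, each with the sign $\eps_\omega$ of its layer, and each exponent is taken with negative real part. For $0<\pm\Im v<\pi$ we have $\log(1-e^v)=\log(1-e^{-v})+v\mp i\pi$. It follows that the jumps in \eqref{data} cancel, so $f$ is holomorphic. Its imaginary part has boundary values $\theta_0$ and $\theta_\pi$, and $u\to\eps_\omega\infty$ at each corner $\omega$.

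By the Cauchy--Riemann equations we can define $\zeta=x+iy$ and $z$ by
\begin{equation}\label{surface}
\zeta_s=e^{i\theta}\cosh u,\qquad\zeta_t=-ie^{i\theta}\sinh u,\qquad z=t .
\end{equation}
This is a conformal minimal immersion, continuous at the corners. It maps each side into a plane parallel to the wall that labels it, and meets that plane orthogonally.

Four sides meet $t_k'\le t\le t_k''$, one for each wall. Let $a_k$ be the value of $x$ on the $\wE$ side minus its value on the $\wW$ side. Define $b_k$ in the same way from $y$, $\wN$ and $\wS$. These numbers depend continuously on the parameters. The period problem is
\begin{equation}\label{period}
a_k=b_k=a\quad\text{for all }k .
\end{equation}

The group $H$ acts on the parameters. It permutes the layers, and an element exchanging the $x$ and $y$ directions also negates $D_k$ for each sheet. The construction commutes with this action. From now on we use only $H$-invariant parameters, and a \ddefine{solution} is a set of these satisfying \eqref{period} for some $a>0$.

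For each orbit of layers there are two unknowns and two equations,
\begin{equation}\label{equations}
a_k-b_k=0,\qquad a_k+b_k-2a=0 .
\end{equation}
If a symmetry fixes layer $k$ and exchanges $x$ and $y$, then $D_k=0$ and $a_k=b_k$ automatically; we drop that unknown and that equation.

When $\tau$ is periodic, the parameters form a finite-dimensional open convex set $\Par$. In that case we fix an even vertical period $n$ of $P_\tau$ and put $T=t'_{n}-t'_0$. The \ddefine{height} of a solution is $T/(na)$.

\subsection{From solutions to embedded surfaces}

\begin{lem}\label{inside}
Consider a solution whose parameters range, as $k$ varies, over a compact set of allowed values. After a translation, the strip lies in $|x|,|y|\le a/2$, and touches each wall only along the closed sides labelled by it.
\end{lem}

\begin{proof}
Consecutive layers share two sides, which lie on adjacent walls. So by \eqref{period} all sides lie on the walls of one tube. The layers have bounded diameter, so $x$ is bounded. Since $x_s=0$ on the $\wN$ and $\wS$ sides, $\max(x-a/2,0)$ is a bounded subharmonic function on the doubled domain, which is a cylinder. It is therefore constant, and so zero. The strong maximum principle gives strict inequality off the $\wE$ sides. The other walls are treated alike.
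\end{proof}

\begin{lem}\label{realize}
Suppose also that each curve $t=\mathrm{const}$ is embedded. If $\tau$ is not periodic, then $P_\tau$ relaxes at every height. If $\tau$ is periodic, then $P_\tau$ relaxes at the height $\lambda$ of the solution, provided $\lambda\ne1$ or $\tau$ is not constant.
\end{lem}

\begin{proof}
Since $z=t$, the strip is embedded. Scale it by $1/a$ and reflect it repeatedly in the walls. Four copies meet at a corner $\omega$, and \eqref{surface} is a regular parametrization there in the coordinate $\sqrt{w-\omega}$. By Lemma~\ref{inside} we obtain a properly embedded minimal surface.

A symmetry of $P^\lambda_\tau$ which moves the vertical direction forces $\lambda=1$. It also produces horizontal mirrors at all half-integer heights, which makes $\tau$ constant. So in our cases the symmetries are generated by the wall reflections and by $H$, acting at height $\lambda$. After a vertical translation they all preserve the minimal surface. (If $\tau$ is not periodic, $H$ acts on heights by at most one reflection, so $\lambda$ is irrelevant.)

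It remains to compare the two strips in $\tube$. Tilt the horizontal faces of the polyhedron, keeping its symmetries, so that its horizontal sections are arcs too. Reparametrize heights so that the layers of the two strips correspond. In each layer their boundary curves pass the same posts in the same order, and the two curves of one strip use disjoint sets of walls. So we can slide one pair of curves onto the other, preserving each wall. The space of embedded arcs in a square with given ends is contractible, so we can then match the sections.

To keep the symmetry, we do this over a fundamental interval of heights for $H$, starting with any fixed levels. At such a level the two arcs have the same symmetries, and we match them in the quotient of the square. (For $\tau\equiv0$ there is also a diagonal mirror, and we work in half of the tube.)
\end{proof}

\subsection{Thin layers}

Suppose all $U_j\to\infty$, while $D_k$ stays in a compact set of allowed values. Between the midpoints of the necks next to layer $k$, the terms of \eqref{data} from other layers tend uniformly to zero.

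Thus $e^{-U_k}\zeta$ converges, up to translation, to a conformal or anticonformal map. Its derivative has order $-\frac12$ at $w_k'$ and $w_k''$, and decays like $e^{-|t|/2}$. This is the Schwarz--Christoffel map onto a rectangle, with vertices at $-\infty$, $w_k'$, $w_k''$ and $+\infty$. So
\begin{equation}\label{limit}
e^{-U_k}(a_k,b_k)=(\text{side lengths of this rectangle})+o(1),
\end{equation}
uniformly in $\tau$ and $k$. The modulus of the rectangle is strictly monotone in $D_k$. We get a square at $D_k=D_k^*$, where $D_k^*=\log2$ for a slab and $D_k^*=0$ for a sheet.

Let $\Bx_a$ be the box of invariant parameters with
\[
|D_k-D_k^*|\le\tfrac12,\qquad|U_k-\log a|\le K\qquad\text{for all }k .
\]

\begin{lem}\label{box}
There are absolute constants $K$ and $a_0$ such that for $a\ge a_0$ the box $\Bx_a$ contains a solution, and all solutions in it have embedded level curves. For periodic $\tau$, the equations \eqref{equations} have no zero on $\partial\Bx_a$, and have degree $\pm1$ on $\Bx_a$.
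\end{lem}

\begin{proof}
Choose $K$ large and then $a_0$ large. By \eqref{limit}, $a_k-b_k$ has opposite signs on the two faces $D_k=D_k^*\pm\frac12$. Likewise $a_k+b_k-2a$ has opposite signs on the faces $U_k=\log a\pm K$. In the periodic case this gives degree $\pm1$. Otherwise it lets us solve the equations of any finite set of orbits, with the other parameters frozen. A diagonal subsequence converges to a solution, since the series \eqref{data} converges uniformly over the box.

For an isolated sheet, the boundary values of $\theta$ lie in an interval of length $\pi/2$. For an isolated slab, $\theta$ is constant on the middle level by symmetry, and on each side of that level its boundary values lie in such an interval. So for large $a_0$, the tangent direction $\theta$ varies by less than $\pi$ along each level curve. Such a curve is embedded.
\end{proof}

\begin{prop}\label{thin}
There is $\lambda_0>0$ such that every $P_\tau$ relaxes at every height $\lambda<\lambda_0$. If $\tau$ is not periodic, then $P_\tau$ relaxes at every height.
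\end{prop}

\begin{proof}
The second statement follows from Lemmas~\ref{box} and~\ref{realize}. For periodic $\tau$ and any $a_1>a_0$, the nonzero degree gives a connected set of solutions in the boxes, running from $a=a_0$ to $a=a_1$. In $\Bx_a$ the height is $(4\log a+O(1))/a$. This tends to zero as $a\to\infty$, and at $a_0$ it exceeds an absolute constant $\lambda_0\in(0,1)$. So all heights below $\lambda_0$ occur.
\end{proof}

\section{Layers of arbitrary height}\label{tall}

In this section $\tau$ is periodic, uses only the letters $0$ and $y$, and contains the block $00y00$. We follow the solutions as $a$ decreases. We will see that, at bounded height, they can neither degenerate nor reach $a=\pi$.

With these two letters, one boundary curve never visits $\wS$ and the other never visits $\wN$. We put the first on $s=\pi$. Then $\theta=\pi/2$ on the $\wN$ and $\wS$ sides, and $\theta$ is $0$ or $\pi$ on the others. Hence in the interior
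\begin{equation}\label{graph}
0<\theta<\pi,\qquad y_s=\cosh u\sin\theta>0 .
\end{equation}
In particular all level curves are embedded, so Lemmas~\ref{inside} and~\ref{realize} apply to every solution. The \ddefine{middle side} of a slab is the side between its two corners; it is labelled $\wN$ or $\wS$.

\subsection{Two constraints on slabs}

\begin{lem}\label{long}
There is an absolute constant $\delta_0>0$ such that $D_k\ge\delta_0$ for every slab in every solution.
\end{lem}

\begin{proof}
On the middle side $y_s=\cosh u\ge|x_t|$, so the integral of $y_s$ over it is at least $a$. A positive harmonic function dominates the Poisson integral of its boundary values. Suppose $D_k<1$, and look along the middle level of the gap. At distance $d\in[D_k,1]$ from the middle side, we get $y_s\ge Ca/d$ for an absolute constant $C>0$. Therefore
\[
a=b_k=\int_0^\pi y_s\,ds\ge Ca\log(1/D_k).\qedhere
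\]
\end{proof}

\begin{lem}\label{parity}
There is no solution with $a=\pi$.
\end{lem}

\begin{proof}
Suppose there is one. Consider the bounded harmonic function
\[
v=s-y-\frac\pi2=-2\Im\int\sinh^2\Bigl(\frac f2-\frac{i\pi}4\Bigr)dw .
\]
By Lemma~\ref{inside}, $v\le0$ on $s=0$, and $v\ge0$ on $s=\pi$ with equality exactly on the closed $\wN$ sides. The integrand is a square, so every critical point of $v$ has even multiplicity.

On an $\wN$ side $v_s=1-\cosh u$. So $v>0$ just inside the side, except at zeros of $u$. From a zero of order $m$ there issue $m$ sectors on which $v<0$. By the maximum principle every component of $\{v<0\}$ reaches $s=0$, so each such sector is joined to $s=0$ by an arc in $\{v<0\}$.

Two such arcs cannot start on the same $\wN$ side. Between them we would find a component of $\{v>0\}$ with $v=0$ on its whole boundary. So $u$ has at most one zero, counted with multiplicity, on each $\wN$ side.

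Now take the slab in a block $00y00$. After reflecting in $y=0$ if necessary, its middle side $e$ is an $\wN$ side. Since $u$ has the same infinite limit at both ends of $e$, it has no zero on $e$. Next to $e$ are a $\wW$ side and an $\wE$ side. Beyond each of these is an $\wN$ side joining corners of two consecutive sheets, and on it $u$ changes sign.

Let $Y$ be the component of $\{v>0\}$ running along $e$. It is trapped between the negative arcs from these two sign changes. So $Y$ is bounded, and it meets the boundary of the domain exactly in the open $\wW$ and $\wE$ sides next to $e$.

On each of these two sides $\theta$ is extremal, so $u_t=\theta_s\ne0$ by Hopf's lemma. Thus $v_t=\pm\sinh u$ vanishes just once along the side, at a maximum of $v$. The outward derivative there is $v_s=1$.

For small $\eta>0$, the set $Y\cap\{v\ge\eta\}$ is compact and connected, and it has no holes by the minimum principle. So it is a disk. We compute its Euler characteristic by lowering the level. Each of the two boundary maxima contributes $1$, and an interior critical point of multiplicity $m$ contributes $-m$. Hence $1=2-\sum m$, which is impossible since each $m$ is even.
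\end{proof}

\subsection{Keeping the layers apart}

Fix a layer with $D_k\ne0$. Write $U=U_k$, and let $\vartheta$ be the common value of $\theta_0$ and $\theta_\pi$ on its gap. Put
\[
q=e^{w-w_k''},\qquad\rho=e^{w_k'-w_k''}=\pm e^{-|D_k|},
\]
so that $\rho>0$ for a slab and $\rho<0$ for a sheet. By \eqref{data},
\[
G:=e^{\eps_k(f-i\vartheta)}=e^UA(q)B(\rho/q),
\]
where
\[
A(q)=\prod_{\Re\omega\ge t_k''}(1-e^{w_k''-\omega}q)^{-\eps_k\eps_\omega/2},\qquad
B(q)=\prod_{\Re\omega\le t_k'}(1-e^{\omega-w_k'}q)^{-\eps_k\eps_\omega/2}.
\]
Both functions are holomorphic off the real rays $|q|\ge1$, positive on $(-1,1)$, and equal to $1$ at $0$.

Let $\alpha(p)=\arg A(p+i0)$. Up to one overall sign, the values of $\alpha$ for $|p|>1$ are the boundary values of $\theta-\vartheta$ after the gap. Just to the right of $p=1$ we have $\alpha=\pi/2$. Summing over the factors gives
\begin{equation}\label{cauchy}
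\frac{\log A(q)}q=\frac1\pi\int_{|p|>1}\frac{\alpha(p)\,dp}{p(p-q)} ,
\end{equation}
and the kernel is positive for $-1<q<1$. The same holds for $B$, with the boundary values before the gap.

By \eqref{surface}, one of $a_k,b_k$ is the displacement $\int_0^\pi\Re\cosh(\log G)\,ds$ across the gap. The other is the perpendicular displacement $\Re\int\sinh(\log G)\,dw$ from $w_k'$ to $w_k''$. These are equal to
\begin{equation}\label{extents}
\frac\pi2\bigl(e^UI(A,B)+e^{-U}I(\tfrac1A,\tfrac1B)\bigr)\quad\text{and}\quad
\frac12\bigl(e^UJ(A,B)-e^{-U}J(\tfrac1A,\tfrac1B)\bigr).
\end{equation}
Here $I(A,B)$ is the constant Laurent coefficient of $A(q)B(\rho/q)$ on $|\rho|<|q|<1$, and
\[
J(A,B)=\Re\int_\rho^1A(q)B(\rho/q)\,\frac{dq}q ,
\]
with the path in the upper half-plane. The substitution $q\mapsto\rho/q$ shows that $J(A,B)=J(B,A)$. The number $a_k$ is the first expression in \eqref{extents} if $D_k<0$, and the second if $D_k>0$.

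\begin{lem}\label{key}
For any parameters in $\Par$ we have
\begin{align*}
a_k&\le\pi\cosh U_k-\Delta&&\text{if }D_k\le0,\\
a_k&\le\pi e^{-U_k}+J_0\sinh U_k-\Delta&&\text{if }D_k>0,
\end{align*}
where $\Delta\ge0$, and $J_0=J_0(\rho)$ is bounded when $D_k$ is. If $T\le T_1$ and every slab has $D_j\ge\delta_0$, we may take for $\Delta$ a positive constant depending only on $T_1$.
\end{lem}

\begin{proof}
We will use the following remark. Let $h$ be holomorphic near a compact real interval and nonnegative on it, and let $F$ have nonnegative real part in the upper half-plane. If $hF$ is integrable at the ends, then $\Re\int hF\,dq\ge0$, for a path in that half-plane from the left end to the right. Indeed, this number is at least $\int h\Re F$ over any subinterval to which $F$ extends continuously. To see this, move the path to height $\eta$. There $h(p+i\eta)=h(p)+O(\eta)$, and $\int|F|=O(\log(1/\eta))$ by the Herglotz representation. Now let $\eta\to0$.

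\smallskip
\emph{The case $D_k<0$.} The layer is a sheet, so $\rho<0$, and $\vartheta$ is $0$ or $\pi$. By \eqref{graph}, the arguments of $A$ and $B$ lie in $[0,\pi]$ on the upper half-plane. So $\Im B(\rho/q)\ge0$ there, and by \eqref{cauchy} the function $h=(A-1)/q$ is positive on $(-1,1)$. For $|\rho|<R<1$,
\[
I(A,B)=1-\frac1\pi\Im\int_{-R}^Rh(q)B(\rho/q)\,dq\ \le\ 1 .
\]
For $1/A$ and $1/B$ both signs are reversed, so $I(\frac1A,\frac1B)\le1$ as well. This proves the first inequality.

\smallskip
\emph{The case $D_k>0$.} Now $\vartheta=\pi/2$, so $A$, $B$ and their reciprocals have positive real part. We compare them with
\[
A_0(q)=\sqrt{\frac{1+q}{1-q}} ,
\]
for which $\alpha\equiv\pi/2$. (This is the Gauss map of Scherk's surface.) By \eqref{cauchy}, $h=(A_0-A)/q\ge0$ on $(-1,1)$. The remark gives
\[
J(A_0,B)-J(A,B)=\Re\int_\rho^1h(q)B(\rho/q)\,dq\ \ge\ 0,
\]
where near $q=1$ we integrate along the real axis, on which both factors are nonnegative. Repeating this for $B$, and for the reciprocals, we get
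\[
J(A,B)\le J(A_0,A_0),\qquad J(\tfrac1A,\tfrac1B)\ge J(\tfrac1{A_0},\tfrac1{A_0}).
\]
The two extreme values are
\[
\Re\int_\rho^1\frac{1+\rho\pm(q+\rho/q)}{\sqrt{(1-q^2)(q^2-\rho^2)}}\,dq
=(1+\rho)\int_{|\rho|}^1\frac{dq}{\sqrt{(1-q^2)(q^2-\rho^2)}}\ \pm\ \pi .
\]
For $\rho>0$, the terms $q$ and $\rho/q$ each contribute $\pi/2$. For $\rho<0$ their contributions on $[|\rho|,1]$ cancel. The integrand is imaginary on $[\rho,|\rho|]$, and the pole at $0$ contributes $\pi$.

So $J_0:=J(A_0,A_0)$ is bounded when $D_k$ is, and the other extreme value is $J_0-2\pi$. Substituting in \eqref{extents} proves the second inequality.

\smallskip
\emph{Strictness.} Assume the bounds on $T$ and on the slabs. Within distance $2T_1$ after the gap lies the middle side of a slab, on which $\theta=\pi/2$. There $\alpha=\pi/2$ in the first case and $\alpha=0$ in the second. In both cases \eqref{cauchy} gives a uniform positive lower bound for $h$ on each compact subset of $(-1,1)$.

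It remains to find a subinterval for the remark. If $\rho>0$, take the middle third of $[\rho,1]$. On it $B(\rho/q)$ is bounded below, by \eqref{cauchy}.

If $\rho<0$, take a piece of length $\delta_0$ of a middle side within $2T_1$ before the gap, and use the image of its middle third. On this piece $B(\rho/q)$ has constant argument, $\pi/2$ in the first case and $0$ in the second. So its logarithm extends across the piece by reflection. That logarithm has bounded imaginary part and vanishes at $q=\infty$, so it is uniformly bounded on the middle third.

In all cases the subinterval contributes at least a fixed positive amount, which gives $\Delta$. The case $D_k=0$ follows by continuity.
\end{proof}

\subsection{Continuation}

\begin{lem}\label{compact}
For any $T_1$ and $a_1$, the solutions with $T\le T_1$ and $\pi\le a\le a_1$ form a compact subset of $\Par\times(\pi,a_1]$.
\end{lem}

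\begin{proof}
All $U_k$ and $|D_k|$ are at most $T_1$, and slabs have $D_k\ge\delta_0$. As $U_k\to0$, both bounds in Lemma~\ref{key} tend to $\pi-\Delta$. Since $a_k\ge\pi$, the $U_k$ stay away from zero. So the set is compact, and it avoids $a=\pi$ by Lemma~\ref{parity}.
\end{proof}

\begin{lem}\label{large}
For all large $a$, every solution lies in $\Bx_a$.
\end{lem}

\begin{proof}
Take a sequence of solutions with $a\to\infty$, and pass to subsequences as needed. If $|D_k|\to\infty$, then \eqref{cauchy} shows that $G=e^{U_k}(1+o(1))$ on the middle level of the gap. In that case
\begin{equation}\label{wide}
a=\pi(1+o(1))\cosh U_k .
\end{equation}
By \eqref{wide} when $D_k$ is unbounded, and by Lemma~\ref{key} when it is bounded, we have $U_k\to\infty$ for every $k$.

Suppose $|D_k|\to\infty$. Take the horizontal coordinate parallel to the two walls over the gap, and average it over $s$. Up to sign, the $t$-derivative of this average is the constant Laurent coefficient of $\sinh(\log G)$, which is $(1+o(1))\sinh U_k$. By Lemma~\ref{inside} the average changes by at most $a$ along the gap. With \eqref{wide} this gives $|D_k|\le\pi+o(1)$, a contradiction.

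So the $D_k$ are bounded, and by Lemma~\ref{long} we may apply \eqref{limit}. It shows that $D_k\to D_k^*$, and that eventually $|U_k-\log a|<K$.
\end{proof}

\begin{thm}\label{every}
The polyhedron $P_\tau$ relaxes at every height.
\end{thm}

\begin{proof}
Suppose that no solution has height $\lambda$. Choose $a_1$ so large that all solutions with $a=a_1$ lie in $\Bx_{a_1}$ and have height less than $\lambda$. Let $O$ be the relatively open subset of $\Par\times[\pi,a_1]$ on which $T<na\lambda$.

The solutions in $O$ are just those in $\Par\times[\pi,a_1]$ with $T\le na\lambda$. By Lemma~\ref{compact} they form a compact set. So the degree of \eqref{equations} on the slice of $O$ at $a$ is defined, and does not depend on $a$. It is $0$ at $a=\pi$ by Lemma~\ref{parity}, and $\pm1$ at $a=a_1$ by Lemma~\ref{box}. This contradiction shows that there is a solution of height $\lambda$. Now apply Lemma~\ref{realize}.
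\end{proof}

\section{Which row polyhedra relax}

\begin{mainthm}\label{main}
A row polyhedron relaxes at some height if and only if it is $P_{\sigma_0}$, $P_{\sigma_1}$ or a $P_\tau$. More precisely:
\begin{enumerate}
\item[(a)] If $\sigma$ is constant or alternating, $P_\sigma$ relaxes at every height. Otherwise it relaxes at no height.
\item[(b)] Every $P_\tau$ relaxes at all heights below an absolute constant, and at all heights if $\tau$ is not periodic.
\item[(c)] If $\tau$ is a periodic sequence in $0$ and $y$ containing $00y00$, then $P_\tau$ relaxes at every height. In particular $P_\tau$ itself relaxes.
\end{enumerate}
\end{mainthm}

\begin{proof}
A vertical stretch commutes with the symmetries used in Section~\ref{twisted}. So (a) follows from Proposition~\ref{classical} and Theorem~\ref{obstruction}. Part (b) is Proposition~\ref{thin}, and (c) is Theorem~\ref{every}.
\end{proof}

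By \cite{GS}, every semi-regular cubic polyhedron is congruent to a row polyhedron, and the uniform ones with a twist are $P_{\sigma_0}$ and $P_{\sigma_2}$.

\begin{cor}
A semi-regular cubic polyhedron, placed with its row vertical, relaxes at some height exactly when it has no twist or is $P_{\sigma_0}$. The only uniform one which fails is $P_{\sigma_2}$.\qed
\end{cor}

Both behaviors are common among triply periodic cubic polyhedra, with no change of height. Of the $2^m$ sequences $\sigma$ of period dividing $m$, at most four give polyhedra that relax. Of the $2^m$ sequences $\tau$ in $0$ and $y$ of period dividing $m$, all but a fraction of at most $(31/32)^{\lfloor m/5\rfloor}$ give polyhedra that relax.

\section{Other cubic polyhedra}

We have not settled whether every periodic $P_\tau$ relaxes at height exactly $1$. The block $00y00$ was needed only in Lemma~\ref{parity}; elsewhere one slab suffices. The restriction to two letters is more serious, because \eqref{graph} fails when slabs occur in both directions.

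The classification in \cite{GS} also contains polyhedra made by pushing towers and inserting slabs. In general these have too few mirrors to be cut into strips, and our methods do not apply to them.

Finally, our theorems concern the existence of the minimal surface. The obstruction shows that no symmetry-preserving flow through embedded surfaces can carry the excluded $P_\sigma$ to a minimal surface. Whether the Willmore flow finds the surfaces that do exist is not addressed here.

\end{document}
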